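\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\proof}{\noindent{\it Proof\ }: }
\def\endofproof{\mbox{ }\hfill$\Box$\par\medskip}
\def\Met{{\sf Met}}
\def\Cat{{\sf Cat}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\two{\mathbf{2}}
\def\three{\mathbf{3}}
\def\op{^{\rm op}}
\def\ev{{\rm ev}}
\def\comma{\mathord{\downarrow}}
\def\eps{\varepsilon}

\title{Hereditarily exponentiable functors:\\ hyperconvexity and bifibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.} A morphism is hereditarily exponentiable if it lies in a class of exponentiable morphisms closed under composition, pullback and dependent product. We determine the largest such class of maps between complete metric spaces. Its objects are the spaces in which pairwise compatible balls that can be pierced by two points can be pierced by one. This is a metric counterpart of Smyth's theorem on the largest cartesian closed category of domains. We also determine the largest such class of functors having all small categories as objects: it consists of the Grothendieck bifibrations, up to retracts.
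\\
{\bf Keywords:} exponentiability, dependent product, enriched category, hyperconvex space, bifibration.
\\
{\bf MSC 2020 Classification:} 18D15, 18D20, 18D30, 54E40
}\end{quote}

\section{Introduction}\label{A}
Exponentiable functors between small categories were described by J. Giraud [1964] and F. Conduch\'e [1972]. For quantaloid-enriched categories, which include metric spaces, this was done by M. M. Clementino, D. Hofmann and I. Stubbe [2009], following [Clementino and Hofmann, 2006]. These criteria govern a single exponentiation. To obtain a cartesian closed category, or a model of dependent types, one must be able to repeat it, and an exponential of exponentiable objects need not be exponentiable. In domain theory, M. B. Smyth [1983] found exactly where function spaces can be iterated: the bifinite domains form the largest cartesian closed category of pointed $\omega$-algebraic domains. We solve the corresponding problem for complete metric spaces and for categories, for morphisms as well as for objects.

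Let $\D$ be a class of exponentiable morphisms in a category $\C$ with finite limits, and call $X$ an object of $\D$ if $X\to1$ is in $\D$. Adapting the terminology of [Joyal, 2017], we say that $\D$ is a {\em $\pi$-clan in $\C$} if:
\begin{itemize}
\item $1$ and the domains and codomains of members of $\D$ are objects of $\D$, and isomorphisms between objects of $\D$ are in $\D$;
\item $\D$ is closed under composition, and under pullback along arbitrary morphisms between its objects;
\item with $F\colon A\to C$ and $G\colon C\to D$, the dependent product $\Pi_GF$ is in $\D$.
\end{itemize}
A morphism or an object is {\em hereditarily exponentiable} if it belongs to some $\pi$-clan.

First let $\C$ be the category $\Met$ of categories enriched in Lawvere's quantale $([0,\infty],\geq,+)$; its morphisms are the nonexpansive maps. We reserve the name {\em metric space} for the symmetric and separated objects, with infinite distances allowed. A non-empty family of closed balls, with centres $x_i$ and finite radii $r_i$, is {\em compatible} if $d(x_i,x_j)\leq r_i+r_j$ for all $i,j$. A set {\em pierces} the family if it meets every ball. We call a metric space {\em conditionally hyperconvex} if every compatible family that is pierced by two points has a common point. The symbol $\vee$ denotes the numerical maximum.

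\begin{theorem}\label{met}
A nonexpansive map $F\colon A\to B$ between complete metric spaces is hereditarily exponentiable in $\Met$ if and only if
\begin{enumerate}
\item\label{m1} $A$ and $B$ are conditionally hyperconvex, and
\item\label{m2} for all $p\in A$ and $b\in B$ with $d(Fp,b)<\infty$, there is a $q\in F^{-1}b$ such that
$$d(a,q)\leq d(a,p)\vee d(Fa,b)\quad\mbox{for all }a\in A.$$
\end{enumerate}
These maps themselves form a $\pi$-clan. Moreover, a complete metric space $X$ is conditionally hyperconvex if and only if $X$, $X^X$ and $X^{(X^X)}$ are exponentiable.
\end{theorem}

Thus the complete conditionally hyperconvex spaces form the largest class of complete metric spaces that is cartesian closed with the products and exponentials of $\Met$. Condition \ref{met}--\ref{m2} is a metric form of the existence of cartesian liftings, and for ordinary categories it is such liftings that appear.

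\begin{theorem}\label{cat}
Let $F\colon A\to B$ be a functor between small categories.
\begin{enumerate}
\item\label{c1} If idempotents split in the fibres of $F$, then $F$ is hereditarily exponentiable in $\Cat$ if and only if it is a Grothendieck bifibration.
\item\label{c2} In general, $F$ belongs to a $\pi$-clan having the arrow category $\two$ among its objects if and only if both $F$ and $F\op$ satisfy:
\begin{itemize}
\item[\rm(R)] there is a functor $H\colon F\comma B\to A$ over $B$ such that $1_A$ is a retract of $x\mapsto H(x,1_{Fx})$ by vertical natural transformations.
\end{itemize}
These functors form a $\pi$-clan, whose objects are all small categories.
\end{enumerate}
\end{theorem}

The closest earlier results give sufficient conditions. Without the piercing hypothesis, our definition is that of a {\em hyperconvex} space, and N. Aronszajn and P. Panitchpakdi [1956] identified these with the injective metric spaces. D. Hofmann and C. D. Reis [2013] proved that injective categories over a suitable quantale form a cartesian closed category, and injective metric spaces serve as models of quantitative $\lambda$-calculus in [Dal Lago et al., 2022]. F. Lamarche [2014] interpreted dependent products by means of bifibrations. Theorem \ref{cat} says that Lamarche's class can be enlarged only by retracts. Theorem \ref{met} shows that injectivity is forced for compact spaces with finite distances, but not in general: the Banach space $c_0$ is hereditarily exponentiable. We make no claim for other quantaloids, nor for subcategories with exponentials of their own, such as ultrametric spaces.

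In section \ref{B} we prove that the maps described in \ref{met} form a $\pi$-clan. In section \ref{C} we obtain the converse, by encoding families of balls as points of function spaces. Section \ref{D} proves \ref{cat}, together with its versions for preorders and $\infty$-categories. Section \ref{E} treats proper spaces and Banach spaces, and shows that completeness cannot be omitted.

\section{Preliminaries}\label{A2}
A morphism $G\colon C\to D$ is exponentiable if and only if the pullback functor $G^*\colon\C/D\to\C/C$ has a right adjoint $\Pi_G$ [Niefield, 1982]. For $F\colon A\to C$ and $\Pi_GF\colon P\to D$, morphisms $T\to P$ over $D$ thus correspond to morphisms $T\times_DC\to A$ over $C$. The exponential $(G')^G$ in $\C/D$ is $\Pi_GG^*G'$. Hence a $\pi$-clan $\D$ is closed under exponentials in slices, and its objects are closed under finite products and exponentials. Furthermore,
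\begin{equation}\label{power}
\mbox{if $F\colon A\to B$ and $Z$ belong to $\D$, then so does }F^Z\colon A^Z\to B^Z,
\end{equation}
because $F^Z$ is the dependent product, along the projection $B^Z\times Z\to B^Z$, of the pullback of $F$ along evaluation.

Pullbacks in $\Met$ carry the maximum metric. We write $A_b$ for the fibre of a map $F\colon A\to B$ over $b$. For Lawvere's quantale, the theorem of [Clementino, Hofmann and Stubbe, 2009] says that $F$ is exponentiable if and only if:
\begin{itemize}
\item[(E)] whenever $u,v<\infty$ satisfy $d(Fa,b)\leq u$, $d(b,Fa'')\leq v$ and $d(a,a'')\leq u+v$, there is for every $\theta>0$ an $a'\in A_b$ with $d(a,a')\leq u+\theta$ and $d(a',a'')\leq v+\theta$.
\end{itemize}
In particular an exponentiable metric space has approximate midpoints. If it is complete and $d(x,y)<L<\infty$, there is therefore a nonexpansive path defined on $[0,L]$ from $x$ to $y$. If exact midpoints exist, one may take $L=d(x,y)$ [Burago, Burago and Ivanov, 2001, Theorem 2.4.16]. All paths below are nonexpansive.

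Testing the universal property on spaces with one and two points gives the following description of $\Pi_GF\colon P\to D$ in $\Met$:
\begin{itemize}
\item points: pairs $(x,\sigma)$, where $x\in D$ and $\sigma\colon C_x\to A$ is nonexpansive with $F\sigma c=c$;
\item distances: $d((x,\sigma),(x',\sigma'))\leq u$ if and only if $d(x,x')\leq u$ and
\begin{equation}\label{dist}
d(\sigma c,\sigma'c')\leq u\vee d(c,c')\quad\mbox{for all }c\in C_x,\ c'\in C_{x'}.
\end{equation}
\end{itemize}
So $P$ is a metric space if $A$, $C$ and $D$ are. In particular $Y^Z$ consists of the nonexpansive maps, and $d(f,g)\leq u$ means that $d(fz,gz')\leq u\vee d(z,z')$ for all $z,z'$. This is not the supremum metric.

We write $(x,r)$ for the closed ball with centre $x$ and radius $r$. The {\em $\theta$-enlargement} of a family of balls is obtained by adding $\theta$ to all radii. A family {\em almost meets} if its $\theta$-enlargement has a common point for every $\theta>0$. Given $F\colon A\to B$, a family of balls $(a_i,r_i)$ in $A$ {\em lies over} $b\in B$ if $d(Fa_i,b)\leq r_i$ for all $i$.

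\section{Dependent products of metric spaces}\label{B}
We begin by merging the two conditions of \ref{met} into one.

\begin{lemma}\label{H}
For a nonexpansive map $F\colon A\to B$ of metric spaces, with $B$ conditionally hyperconvex, the following are equivalent:
\begin{enumerate}
\item $A$ is conditionally hyperconvex and \ref{met}--\ref{m2} holds;
\item\label{h2} for every $b\in B$, every compatible family of balls in $A$ that lies over $b$ and is pierced by a finite set has a common point in $A_b$.
\end{enumerate}
The second condition is stable under composition and pullback of maps of metric spaces.
\end{lemma}
\proof
In a conditionally hyperconvex space, two points of a set piercing a compatible family can be replaced by a common point of the balls they pierce. By induction, conditional hyperconvexity of $X$ is the second condition for $X\to1$. Nonexpansive maps send compatible, finitely pierced families to such families. Stability under pullback follows by projecting a family to $A$. For a composite $A\to B\to C$, first find a common point $b$ of the image family in the prescribed fibre; the original family then lies over $b$.

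Assume the first condition. A family as in the second has a common point $p\in A$, and the point $q$ given by \ref{met}--\ref{m2} is a common point in $A_b$. Conversely, the second condition passes to the composite $A\to B\to 1$. Applied to the balls $(a,\,d(a,p)\vee d(Fa,b))$ with $d(a,p)<\infty$, all of which contain $p$, it gives \ref{met}--\ref{m2}.
\endofproof

\begin{lemma}\label{geo}
In a complete conditionally hyperconvex space $X$, points $x,y$ at distance $\delta<\infty$ are joined by a path $\gamma\colon[0,\delta]\to X$ with $d(z,\gamma t)\leq d(z,x)\vee d(z,y)$ for all $z$ and $t$.
\end{lemma}
\proof
Let $K$ be the intersection of all balls containing $x$ and $y$. For $x',y'\in K$, these balls and the two balls of radius $d(x',y')/2$ about $x'$ and $y'$ form a compatible family pierced by $x',y'$. So the complete space $K$ has midpoints.
\endofproof

\begin{lemma}\label{suff}
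The maps between complete metric spaces that satisfy \ref{met}--\ref{m1} and \ref{met}--\ref{m2} form a $\pi$-clan in $\Met$.
\end{lemma}
\proof
Condition \ref{H}--\ref{h2} for two balls implies (E), and pullbacks of complete spaces are complete. By \ref{H}, only dependent products remain. Let $F\colon A\to C$ and $G\colon C\to D$ be in the class. We must show that $\Pi_GF\colon P\to D$ has complete domain and satisfies \ref{H}--\ref{h2}. For $c\in C$ and $x\in D$ at finite distance from $Gc$, choose $c^x\in C_x$ such that
\begin{equation}\label{lift}
d(c',c^x)\leq d(c',c)\vee d(Gc',x)\quad\mbox{for all }c'\in C.
\end{equation}

Let $(x_n,\sigma_n)$ be a Cauchy sequence in $P$; we may assume all its mutual distances finite. Put $y=\lim x_n$. For $c\in C_y$ we have $c^{x_n}\to c$ by \eqref{lift}, so $\sigma c:=\lim\sigma_n(c^{x_n})$ exists by \eqref{dist}. Passing to the limit in \eqref{dist} shows that $(y,\sigma)\in P$, and that its distance to $(x_n,\sigma_n)$ is at most $\sup_{m\geq n}d((x_n,\sigma_n),(x_m,\sigma_m))$. Hence $P$ is complete.

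Now take a compatible, finitely pierced family of balls in $P$, with centres $(x_i,\sigma_i)$ and radii $r_i$, lying over $y\in D$. We seek a nonexpansive section over $C_y$. The balls of arbitrarily small radius that express nonexpansiveness have no evident finite piercing set, so we impose it one scale at a time.

Fix an index $i_0$ and put $\rho=r_{i_0}$. If $\rho=0$, the centre of that ball is the required point. Otherwise choose a path $(y_t)_{0\leq t\leq\rho}$ in $D$ with $y_0=y$ and $y_\rho=x_{i_0}$. Put $\eta_n=2^{-n}\rho$ for $n\geq0$. A {\em stage} is a pair $(n,t)$ with $t\in\{0,\eta_n,2\eta_n,\dots,\rho\}$. Order the stages by increasing $n$ and, for fixed $n$, by decreasing $t$; each has finitely many predecessors. We construct functions $s_{n,t}\colon C_{y_t}\to A$ with $Fs_{n,t}c=c$ such that
\begin{align}
d(s_{n,t}c,\sigma_ic')&\leq(r_i+t)\vee d(c,c'),\label{s1}\\
d(s_{n,t}c,s_{m,t'}c')&\leq\eta_m\vee\eta_n\vee|t-t'|\vee d(c,c')\label{s2}
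\end{align}
for all indices, stages and points for which these expressions are defined.

Put $s_{n,\rho}=\sigma_{i_0}$. Then \eqref{s1} holds by compatibility. Inequality \eqref{s2} holds within this stage because $\sigma_{i_0}$ is nonexpansive, and against an earlier stage $(m,t')$ because $s_{n,\rho}=s_{m,\rho}$.

For $t<\rho$ we choose the values $s_{n,t}c$ by recursion along a well-ordering of $C_{y_t}$. Condition \eqref{s1}, and condition \eqref{s2} for all values already chosen, ask that $s_{n,t}c$ lie in certain balls of $A$; conditions with an infinite right hand side are discarded. This family is non-empty (take $i=i_0$ and $c'=c^{y_\rho}$) and lies over $c$. It is compatible, because the distance between two of its centres satisfies one of
\begin{align*}
d(\sigma_ic',\sigma_jc'')&\leq(r_i+r_j)\vee d(c',c''),\\
d(\sigma_ic',s_{m,t'}c'')&\leq(r_i+t')\vee d(c',c''),\\
d(s_{m,t'}c',s_{l,t''}c'')&\leq\eta_m\vee\eta_l\vee|t'-t''|\vee d(c',c''),
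\end{align*}
and each right hand side is at most the sum of the two radii. It is also finitely pierced, by three applications of \eqref{lift}.
\begin{itemize}
\item If $(e,\tau)$ is one of the given piercing points and lies in the $i$-th ball of $P$, then $d(x_i,e)\leq r_i$. So for $c'\in C_{x_i}$,
$$d(\sigma_ic',\tau(c^e))\leq r_i\vee d(c',c^e)\leq r_i\vee d(c',c).$$
Thus finitely many points $\tau(c^e)$ pierce the balls coming from \eqref{s1}.
\item The balls coming from an earlier stage $(m,t')$ all contain $s_{m,t'}(c^{y_{t'}})$, since
$$d(s_{m,t'}c',s_{m,t'}(c^{y_{t'}}))\leq\eta_m\vee d(c',c^{y_{t'}})\leq\eta_m\vee d(c',c).$$
\item With $u=t+\eta_n$, the balls coming from the present stage all contain $s_{n,u}(c^{y_u})$, since
$$d(s_{n,t}c',s_{n,u}(c^{y_u}))\leq\eta_n\vee d(c',c^{y_u})\leq\eta_n\vee d(c',c).$$
\end{itemize}
So \ref{H}--\ref{h2} for $F$ provides $s_{n,t}c\in A_c$, and the recursion goes through.

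By \eqref{s2} and completeness of $A$, the functions $s_{n,0}$ converge to a nonexpansive section $\sigma\colon C_y\to A$. By \eqref{s1}, the point $(y,\sigma)$ lies in all the given balls.
\endofproof

\section{Ball intersections from function spaces}\label{C}
We turn to necessity. Up to and including \ref{nec}, {\em $Y$ is a complete metric space such that $Y$ and $Y^Y$ are exponentiable}. We may assume that some distance in $Y$ is finite and positive, since otherwise all balls of a compatible family have the same centre. As $Y$ then contains a non-constant path, every sufficiently small positive number is a distance in $Y$.

Call a non-empty set $N$ a {\em test set} if there are a number $\eps>0$ and an exponentiable metric space $Z$, with $Y^Z$ exponentiable, such that for all $0<r<\eps$ and $\theta>0$ there exist points $o$ and $z_i$ ($i\in N$) in $Z$ with
\begin{equation}\label{star}
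d(o,z_i)\leq r+\theta,\qquad d(z_i,z_j)\geq2r\quad(i\neq j).
\end{equation}

\begin{lemma}\label{test}
A two-element set is a test set. If $Y^{(Y^Y)}$ is exponentiable, then so is every non-empty $N\subseteq Y$ whose points are at mutual distance at least some $\eta>0$.
\end{lemma}
\proof
For small $r$ choose $x_0,x_1\in Y$ at distance $2r$. For the first claim take $Z=Y$, these two points, and an approximate midpoint.

For the second take $Z=Y^Y$. We may suppose that $L=2r+2\theta\leq\eta$. Let $\gamma\colon[0,L]\to Y$ be a path from $x_0$ to $x_1$. Let $o$ be the constant map at $\gamma(L/2)$, and for $i\in N$ put $z_i(x)=\gamma(\min(d(i,x),L))$. Then $d(o,z_i)\leq L/2$. For $i\neq j$ we have $z_i(i)=x_0$ and $z_j(i)=x_1$, so $d(z_i,z_j)\geq2r$.
\endofproof

The next lemma is where exponentiability of a function space is used.

\begin{lemma}\label{small}
Let $N$ be a test set, with $\eps$ as above, and let $0<r<\eps$. Suppose that each of the families $(s_i,r)_{i\in N}$ and $(t_j,v)_{j\in N}$ of balls in $Y$ has a common point, and that $d(s_i,t_j)\leq r+v$ for all $i,j$. If $v=r$, or if all $t_j$ are equal, then the union of the two families almost meets.
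\end{lemma}
\proof
Let $S_\theta$ and $T_\theta$ be the sets of common points of the $\theta$-enlargements of the two families, and let $\delta(\theta)$ be the infimum of the distances between their points. As $\theta$ decreases to $0$, $\delta(\theta)$ increases to a finite limit $\delta$. It suffices to prove $\delta=0$.

Let $\theta>0$ with $R:=r+\theta<\eps$. Choose $a\in S_{\theta/2}$ and $b\in T_{\theta/2}$ with $d(a,b)\leq\delta+\theta$, paths $\alpha_i\colon[0,R]\to Y$ from $a$ to $s_i$, and points $o,z_i\in Z$ as in \eqref{star} for $R$ and $\theta$. The open balls of radius $R$ about the $z_i$ are disjoint, so we can define $f\colon Z\to Y$ by
$$fz=\alpha_i(R-d(z,z_i))\ \mbox{ if }d(z,z_i)<R,\qquad fz=a\ \mbox{ if there is no such }i.$$
This map is nonexpansive. The only case that needs checking is that of $z,z'$ in the open balls about different points $z_i,z_j$, and there
$$d(fz,fz')\leq2R-d(z,z_i)-d(z',z_j)\leq d(z,z').$$
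Note that $fz_i=s_i$. If $v=r$, define $g$ in the same way from $b$ and the $t_j$. Otherwise let $g$ be constant at the common value of the $t_j$.

Every value $x$ of $f$ satisfies $d(a,x)+d(x,s_i)\leq r+\theta$ for some $i$. Every value $y$ of $g$ satisfies $d(b,y)+d(y,t_j)\leq v+\theta$ for some $j$. Estimating $d(x,y)$ once through $a,b$ and once through $s_i,t_j$, and adding, we get
$$2d(x,y)\leq(r+\theta)+(v+\theta)+(\delta+\theta)+(r+v).$$
Hence $d(f,g)\leq r+v+\delta/2+2\theta$ in $Y^Z$. Two applications of (E) give $h,k\in Y^Z$ with
$$d(f,h)\leq r+\theta,\qquad d(h,k)\leq\delta/2+4\theta,\qquad d(k,g)\leq v+\theta.$$
Now $d(s_i,ho)\leq(r+\theta)\vee d(z_i,o)\leq r+2\theta$, so $ho\in S_{2\theta}$. Likewise $ko\in T_{2\theta}$, for either definition of $g$. Therefore $\delta(2\theta)\leq\delta/2+4\theta$, and in the limit $\delta\leq\delta/2$.
\endofproof

We pass from small balls to arbitrary ones, first for three or four balls. The chain argument is modelled on the theory of pseudo-modular graphs [Bandelt and Mulder, 1986].

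\begin{lemma}\label{four}
Every compatible family of three or four balls in $Y$ almost meets.
\end{lemma}
\proof
Fix $r>0$ below the $\eps$ of a two-element test set. For integers $n\geq1$ write $x\sim_ny$ if $d(x,y)<nr$. By (E), the relation $\sim_{m+n}$ is the composite of $\sim_m$ and $\sim_n$. Applying \ref{small} with slightly decreased radii gives:
\begin{itemize}
\item[(a)] if $s_1\sim_2s_2$ and $s_1,s_2\sim_{n+1}t$, then some $p$ satisfies $p\sim_1s_1,s_2$ and $p\sim_nt$;
\item[(b)] if four points are pairwise related by $\sim_2$, then some $p$ is related to all of them by $\sim_1$.
\end{itemize}
Let $y_1,\dots,y_k$ satisfy $y_i\sim_{n_i+n_j}y_j$, where either $k=3$ and all $n_i\geq1$, or $k=4$ and all $n_i\geq2$. We prove, first for $k=3$ and then for $k=4$, that some point is related to each $y_i$ by $\sim_{n_i}$. For compatible balls $(y_i,r_i)$ the lemma then follows by taking $n_i=\lfloor r_i/r\rfloor+2$ with $r$ small.

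For $x$ at finite distance from the $y_i$, let $h(x)$ be the least $n\geq0$ such that $x\sim_{n_i+n}y_i$ for $3\leq i\leq k$. We claim that, for $n\geq0$,
\begin{equation}\label{quad}
\mbox{if $x\sim_2x'$ and $h(x),h(x')\leq n+1$, then some $p\sim_1x,x'$ has $h(p)\leq n$.}
\end{equation}
For $k=3$ this is (a). For $k=4$ put $m_i=n_i+n$ and use the result for $k=3$ as follows. Choose $a$ with $a\sim_1x$ and $a\sim_{m_i}y_i$ for $i=3,4$. For each of these $i$, choose $s_i$ with $s_i\sim_1a$, $s_i\sim_{m_i-1}y_i$ and $s_i\sim_2x'$. Then (b) applies to $s_3,s_4,x,x'$ and gives $p$.

Among all chains $y_1=x_0\sim_1x_1\sim_1\dots\sim_1x_{n_1+n_2}=y_2$, take one that minimizes $\sum_lh(x_l)$. By \eqref{quad}, an interior term with $h>0$ has a neighbour with strictly larger $h$. If $h(x_{n_1})>0$, then $h$ therefore increases strictly from $x_{n_1}$ to one end of the chain. This contradicts $h(y_1)\leq n_1$ or $h(y_2)\leq n_2$. So $h(x_{n_1})=0$, and $x_{n_1}$ is the required point.
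\endofproof

\begin{lemma}\label{nec}
If $Y^{(Y^Y)}$ is exponentiable, then $Y$ is conditionally hyperconvex.
\end{lemma}
\proof
We start with a reduction. Let $\F$ be a family of balls with a common point, let $\eta>0$, and let $N\subseteq Y$ be maximal with mutual distances at least $\eta$. Replace each ball $(y,\rho)$ of $\F$ by $(c,\rho+\eta)$, where $c\in N$ and $d(y,c)<\eta$. For each centre that occurs keep one ball, with the infimum of the radii that occur. After repeating balls if necessary, the new family is indexed by $N$. It has a common point and is compatible with every ball that was compatible with $\F$. Common points of its $\theta$-enlargement are common points of the $(\theta+2\eta)$-enlargement of $\F$. In proving that a family containing $\F$ almost meets, we may thus assume by \ref{test} that $\F$ is indexed by a test set and has all radii at least some $r$ with $0<r<\eps$. The same $N$ and $r$ serve for two families at once.

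{\em Step 1. If $\F=(y_i,r_i)_i$ has a common point and is compatible with a ball $(b,\rho)$, then $\F$ together with $(b,\rho)$ almost meets.}
Reduce $\F$ as above. Call $v\geq\rho$ good if $\F$ together with $(b,v)$ almost meets. Large $v$ are good, so it suffices to show that $v\geq\rho$ is good whenever $v+r$ is. Let $\theta>0$ with $r+2\theta<\eps$, and choose $a$ with $d(a,y_i)\leq r_i+\theta$ for all $i$ and $d(a,b)\leq v+r+\theta$. For each $i$ the balls $(a,r+\theta)$, $(y_i,r_i-r)$ and $(b,v+r)$ are compatible. By \ref{four} there is an $s_i$ with
$$d(s_i,a)\leq r+2\theta,\qquad d(s_i,y_i)\leq r_i-r+\theta,\qquad d(s_i,b)\leq v+r+\theta.$$
Lemma \ref{small}, for the balls $(s_i,r+2\theta)$ and $(b,v)$, gives a point within $r+3\theta$ of every $s_i$ and within $v+\theta$ of $b$. This point is within $r_i+4\theta$ of $y_i$. So $v$ is good.

{\em Step 2. A family that almost meets has a common point.}
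This is the Cauchy argument of [Aronszajn and Panitchpakdi, 1956]. Let $\F_n$ be the $2^{-n}$-enlargement and $p_n$ a common point of it. Step 1, for $\F_{n+2}$ and $(p_n,2^{-n})$, gives a common point $p_{n+1}$ of $\F_{n+1}$ with $d(p_n,p_{n+1})\leq2^{-n+1}$. The limit of the sequence so constructed is a common point. In particular, Step 1 yields actual common points.

{\em Step 3. If $\F=(y_i,r_i)_i$ and $\F'=(y'_j,r'_j)_j$ each have a common point and their union is compatible, then the union has a common point.}
By Step 2 we may reduce both families as above. For large $n$, the family $\F$ and the $nr$-enlargement of $\F'$ have a common point. We descend from $n+1$ to $n$. Replacing $\F'$ by its $nr$-enlargement, we may take $n=0$. So let $d(a,y_i)\leq r_i$ and $d(a,y'_j)\leq r'_j+r$ for all $i,j$. By Steps 1 and 2 we can successively choose:
\begin{itemize}
\item a common point $b$ of $\F'$ and $(a,r)$;
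\item for each $i$, a common point $s_i$ of $(a,r)$ and all $(y'_j,r'_j+r)$, which contain $a$, and of the further ball $(y_i,r_i-r)$;
\item for each $j$, a common point $t_j$ of $(b,r)$ and all $(s_i,2r)$, which contain $b$, and of the further ball $(y'_j,r'_j-r)$.
\end{itemize}
Compatibility in the second choice follows from $d(a,y_i)\leq r_i$ and $d(y_i,y'_j)\leq r_i+r'_j$. In the third it follows from $d(b,y'_j)\leq r'_j$ and $d(s_i,y'_j)\leq r'_j+r$. By \ref{small} and Step 2, some point is within $r$ of all $s_i$ and all $t_j$. It lies in all balls of $\F$ and $\F'$.
\endofproof

It remains to produce the liftings.

\begin{lemma}\label{lifts}
A hereditarily exponentiable map $F\colon A\to B$ between complete metric spaces satisfies \ref{met}--\ref{m1} and \ref{met}--\ref{m2}.
\end{lemma}
\proof
Let $\D$ be a $\pi$-clan containing $F$. Its objects are closed under exponentials, so \ref{met}--\ref{m1} follows from \ref{nec}. Let $p\in A$ and $b\in B$ with $\delta=d(Fp,b)<\infty$, and write $r(a)=d(a,p)\vee d(Fa,b)$. Take a path $\gamma$ from $Fp$ to $b$ as in \ref{geo}, so that $d(Fa,\gamma t)\leq r(a)$ for all $a$ and $t$.

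The space
$$Z=\{(a,\omega)\in A\times B^B\mid Fa=\omega(Fp)\}$$
is a pullback of $F$ along an evaluation map, hence an object of $\D$. By \eqref{power}, $F^Z$ is exponentiable. Define $f\in A^Z$ and $k\in B^Z$ by $f(a,\omega)=a$ and $k(a,\omega)=\omega(b)$. Since $d(\omega(Fp),\omega'(b))\leq d(\omega,\omega')\vee\delta$, we have $d(Ff,k)\leq\delta$. For $\theta>0$, condition (E) with both outer points equal to $f$ gives $h\in A^Z$ with $Fh=k$ and $d(f,h)\leq\delta+\theta$.

Put $\omega_0(x)=\gamma(\min(d(Fp,x),\delta))$ and $q=h(p,\omega_0)\in A_b$. For $a\in A$, the pair consisting of $a$ and the constant map at $Fa$ is a point of $Z$ within $r(a)$ of $(p,\omega_0)$. Hence $d(a,q)\leq(\delta+\theta)\vee r(a)$.

Given $\eta>0$, subdivide $\gamma$ into pieces shorter than $\eta$ and apply this result to each piece in turn. As $d(Fa,\gamma t)\leq r(a)$, we obtain $q\in A_b$ with
\begin{equation}\label{eta}
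d(a,q)\leq\eta\vee d(a,p)\vee d(Fa,b)\quad\mbox{for all }a\in A.
\end{equation}

To remove $\eta$, let $K$ be the intersection of the balls $(a,r(a))$ of finite radius; it contains $p$. For $x\in K$, take $q$ as in \eqref{eta} with $x$ in place of $p$. Then $d(a,q)\leq\eta\vee r(a)$ for all $a$, and $d(x,q)\leq\eta\vee d(Fx,b)$. The balls defining $K$ and the ball $(q,\eta)$ are compatible and pierced by $p,q$, so they have a common point $x'$. Thus
$$x'\in K,\qquad d(Fx',b)\leq\eta,\qquad d(x,x')\leq2\eta+d(Fx,b).$$
Iterating with $\eta=2^{-n}$ gives a Cauchy sequence whose limit is in $K\cap A_b$.
\endofproof

Lemmas \ref{suff}, \ref{nec} and \ref{lifts} together prove \ref{met}.

\section{Bifibrations}\label{D}
The criterion of Giraud and Conduch\'e says that a functor $F\colon A\to B$ is exponentiable if and only if every factorization $Fm=\gamma\beta$ lifts to a factorization of $m$, and any two liftings are connected by a zigzag of vertical arrows commuting with the factors.

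The objects of $F\comma B$ are pairs $(x,\beta\colon Fx\to b)$. Its arrows $(x,\beta)\to(x',\beta')$ are pairs $(m,\gamma)$ with $\gamma\beta=\beta'Fm$, and it projects to $B$ by taking codomains. When $F$ satisfies (R), we write $i_x\colon x\to H(x,1)$ and $r_x\colon H(x,1)\to x$ for the natural vertical arrows with $r_xi_x=1$. An opfibration satisfies (R), with $H$ given by cocartesian liftings.

\begin{lemma}\label{catsuff}
The functors $F$ such that $F$ and $F\op$ satisfy {\rm(R)} form a $\pi$-clan in $\Cat$.
\end{lemma}
\proof
Let $F$ satisfy (R), and let $m\colon x\to z$ with $Fm=\gamma\beta$. By naturality, $m$ is the composite of $H(1,\beta)i_x\colon x\to H(x,\beta)$ and $r_zH(m,\gamma)\colon H(x,\beta)\to z$, which lie over $\beta$ and $\gamma$. If $m=lk$ is any lifting of the factorization, through an object $y$, then $r_yH(k,1)\colon H(x,\beta)\to y$ is vertical and commutes with the factors. So $F$ is exponentiable.

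By duality, it is enough to verify (R) for pullbacks, composites and dependent products. For the pullback along $K\colon B'\to B$, send $((b',x),\beta'\colon b'\to b'')$ to $(b'',H(x,K\beta'))$.

Let $G\colon B\to C$ satisfy (R) with data $H',i',r'$. For $(x,\gamma)$ in $GF\comma C$ put
$$H''(x,\gamma)=H\big(x,\ H'(1,\gamma)\,i'_{Fx}\colon Fx\to H'(Fx,\gamma)\big).$$
This is a functor over $C$. The arrows $(1,i'_{Fx})$ and $(1,r'_{Fx})$ make $(x,1)$ a natural retract of $(x,i'_{Fx})$ in $F\comma B$. Hence $H(x,1)$, and with it $x$, is a natural retract of $H''(x,1)$, by arrows vertical over $C$.

Finally let $F\colon A\to C$ and $G\colon C\to D$ be in the class, with $\Pi_GF\colon P\to D$ and evaluation $\ev\colon P\times_DC\to A$. Condition (R) for $G\op$ gives a functor $K\colon D\comma G\to C$ over $D$, and natural vertical arrows $j_c\colon c\to K(1,c)$ and $s_c\colon K(1,c)\to c$ with $s_cj_c=1$. For $\delta\colon y\to Gc$, apply $K$ to the arrow $(\delta,1_c)\colon(\delta,c)\to(1,c)$ and compose with $s_c$. This gives a natural arrow $e_{\delta,c}\colon K(\delta,c)\to c$, with $e_{1,c}=s_c$. The formula
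$$(\sigma,\delta,c)\mapsto H\big(\ev(\sigma,K(\delta,c)),\,e_{\delta,c}\big)$$
defines a functor $(\Pi_GF\comma D)\times_DC\to A$ over $C$. Its transpose is a functor $\Pi_GF\comma D\to P$ over $D$. In $F\comma C$, the arrows $(\ev(1,j_c),1_c)$ and $(\ev(1,s_c),1_c)$ make $(\ev(\sigma,c),1_c)$ a natural retract of $(\ev(\sigma,K(1,c)),s_c)$. Applying $H$ and using $i,r$, we see that $\ev$ is a vertical natural retract of the restriction of the displayed functor to $\delta=1$. Transposition respects vertical natural transformations and their composites, since these are functors on products with $\two$ and $\three=\{0<1<2\}$. So $\Pi_GF$ satisfies (R).
\endofproof

For the converse we consider the category of all functors between fibres of $F$, and factor the arrows between identity functors.

\begin{lemma}\label{catnec}
Let $F\colon A\to B$ belong to a $\pi$-clan $\D$ in $\Cat$.
\begin{enumerate}
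\item If $\two$ is an object of $\D$, then $F$ satisfies {\rm(R)}.
\item\label{n2} If idempotents split in the fibres of $F$, then $F$ is an opfibration.
\end{enumerate}
\end{lemma}
\proof
Let $E\to B\times B$ be the exponential $(1_B\times F)^{F\times1_B}$ in $\Cat/(B\times B)$; it belongs to $\D$. Functors $T\to E$ over $(u,v)\colon T\to B\times B$ correspond to functors $u^*A\to v^*A$ over $T$. The identity of $A$ thus gives a functor $\iota\colon B\to E$ over the diagonal.

Let $W$ be an object of $\D$ and $\lambda\colon w_0\Rightarrow w_1\colon W\to B$ a natural transformation. Define $u,v\colon W\times\three\to B$ by
$$u=(w_0\overset{1}{\Rightarrow}w_0\overset{\lambda}{\Rightarrow}w_1),\qquad v=(w_0\overset{\lambda}{\Rightarrow}w_1\overset{1}{\Rightarrow}w_1).$$
The pair $(u,v)$ is a factorization in $(B\times B)^W$ of the image of the arrow $\iota\lambda$ of $E^W$. By \eqref{power} this factorization lifts. In other words, there is a functor
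$$\Phi\colon u^*A\to v^*A\quad\mbox{over }W\times\three,\mbox{ equal to the identity over }W\times\{0<2\}.$$

For the first claim take $W=B^{\two}$ and the universal $\lambda$. The part of $u^*A$ over $W\times\{1\}$ is $F\comma B$. Restricting $\Phi$ to it and projecting to $A$ gives $H\colon F\comma B\to A$ over $B$. Now compose $\Phi$ with the functor $A\times\three\to u^*A$, $(x,n)\mapsto(1_{Fx},n,x)$, and project to $A$. We obtain natural vertical arrows $x\to H(x,1)\to x$ whose composite is the identity.

For the second claim take $W=1$, so that $\lambda$ is an arrow $\beta\colon b\to b'$. Let $x\in A_b$. The functor $\Phi$ sends the arrow $(0,x)\to(1,x)$ given by $1_x$ to an arrow $\eta\colon x\to Hx$ over $\beta$. An arrow $m\colon x\to y$ over $\beta$ defines an arrow $(1,x)\to(2,y)$, which $\Phi$ sends to a vertical $m^\sharp\colon Hx\to y$. Since $\Phi$ is the identity over $\{0<2\}$,
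\begin{equation}\label{sharp}
m^\sharp\eta=m,\qquad(wm)^\sharp=wm^\sharp\quad\mbox{for vertical }w.
\end{equation}
So the functor sending $y\in A_{b'}$ to the set of arrows $x\to y$ over $\beta$ is a retract of $A_{b'}(Hx,-)$. As idempotents split in $A_{b'}$, it is representable. Thus there is an $\eta'\colon x\to x'$ over $\beta$ such that every arrow from $x$ over $\beta$ is $w\eta'$ for a unique vertical $w$.

Now let $m\colon x\to z$ lie over $\gamma\beta$. Lift the factorization to $m=lk$ and write $k=w\eta'$. Then $m=(lw)\eta'$ with $lw$ over $\gamma$. By uniqueness of $w$, two liftings related by a vertical arrow give the same $lw$; hence all liftings do. For a lifting of the form $m=l'\eta'$ this arrow is $l'$. So $\eta'$ is cocartesian.
\endofproof

Since $(-)\op$ is an automorphism of $\Cat$, the dual of \ref{catnec} holds too, and \ref{cat} follows.

\begin{corollary}
A monotone map is hereditarily exponentiable in the category of preorders if and only if it is a bifibration. A functor of small $\infty$-categories with idempotent complete fibres is hereditarily exponentiable if and only if it is both a cartesian and a cocartesian fibration.
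\end{corollary}
\proof
A monotone map is exponentiable among preorders if and only if all factorizations lift [Clementino, Hofmann and Stubbe, 2009]. The proof of \ref{catnec}--\ref{n2} uses connectedness of liftings only for uniqueness, which is automatic in a preorder. Conversely, a dependent product in $\Cat$ of bifibrations between preorders is again a preorder, and it is a bifibration by \ref{cat}.

An exponentiable functor of $\infty$-categories lifts factorizations, and it is cocartesian as soon as it is locally cocartesian [Ayala and Francis, 2020]. So $\Phi$ exists for $W=1$. It factors the equivalence ${\rm Map}((1,x),(2,y))\to{\rm Map}((0,x),(2,y))$, naturally in $y$, through ${\rm Map}_{A_{b'}}(Hx,y)$. This retraction replaces \eqref{sharp}, and idempotent completeness makes $F$ locally cocartesian, hence cocartesian; dually it is cartesian. Conversely, cartesian and cocartesian fibrations are exponentiable and stable under composition and pullback, and dependent product along a fibration of either kind preserves fibrations of the other kind, by a theorem of Lurie (see [Riehl and Verity, 2021]).
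\endofproof

\section{Examples}\label{E}
For proper spaces one function space suffices. We do not know whether this is so for all complete spaces.

\begin{corollary}\label{proper}
For a metric space $X$ with finite distances and compact closed balls, the following are equivalent:
\begin{enumerate}
\item $X$ is hereditarily exponentiable;
\item $X$ and $X^X$ are exponentiable;
\item $X$ is hyperconvex.
\end{enumerate}
\end{corollary}
\proof
By \ref{met}, we need only derive the third condition from the second. B. Miesch and M. Pav\'on [2016, Theorems 1.1 and 1.2] proved that if any four compatible balls of a complete metric space almost meet, then every finite compatible family has a common point. Apply \ref{four} and compactness.
\endofproof

For instance, the Euclidean plane is exponentiable, but its space of nonexpansive self-maps is not.

\begin{corollary}
A real Banach space $Y$ is hereditarily exponentiable in $\Met$ if and only if it is linearly isometric to a closed ideal of $C(K)$, for some extremally disconnected compact Hausdorff space $K$.
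\end{corollary}
\proof
These spaces $C(K)$ are exactly the hyperconvex real Banach spaces, by the Nachbin--Goodner--Kelley theorem [Kelley, 1952]. A function that lies in every ball of $C(K)$ containing $a$ and $b$ lies pointwise between $a$ and $b$: use the balls of large radius $R$ about $\max(a,b)-R$ and $\min(a,b)+R$.

Let $Y$ be a closed ideal. To a compatible family in $Y$ pierced by $a,b\in Y$, add all balls of $C(K)$ that contain both points. The resulting family is compatible, so it has a common point in $C(K)$. This point lies between $a$ and $b$, hence in $Y$.

Conversely, let $Y$ be conditionally hyperconvex. The injective hull of the metric space $Y$ is a Banach space containing $Y$ as a linear subspace [Isbell, 1969], hence a $C(K)$ as above. Points $z$ of the hull are extremal [Isbell, 1964], that is,
\begin{equation}\label{ext}
\|p-z\|=\sup_{y\in Y}\big(\|p-y\|-\|z-y\|\big)\quad\mbox{for }p\in Y.
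\end{equation}
Let $a\in Y$, let $V\subseteq K$ be clopen, and put $e=a1_V$. The balls with centre in $Y$ that contain $e$ and one of $0,a$ have a common point $p\in Y$. So for $w\in\{0,a\}$ we have $\|p-z\|\leq\|e-z\|\vee\|w-z\|$ for all $z\in Y$, and by \eqref{ext} for all $z\in C(K)$. Thus $p$ lies between $e$ and $0$, and between $e$ and $a$, which forces $p=e$. As the functions $1_V$ span a dense subspace of $C(K)$, $Y$ is an ideal.
\endofproof

So $c_0$, which is not hyperconvex, is hereditarily exponentiable. By the Banach--Stone theorem $C[0,1]$ is not, although every finite compatible family of balls in it has a common point. Finally, \ref{met} fails without completeness.

\begin{example}
Some dense subspace $X$ of the Euclidean plane is hereditarily exponentiable. Neither $X$ nor its completion is conditionally hyperconvex.
\end{example}
\proof
We use the classical diagonal construction of rigid spaces. Enumerate as $(f_\alpha)_{\alpha<\mathfrak c}$ the nonexpansive self-maps of the plane other than the identity and the constants. Each $f_\alpha$ takes $\mathfrak c$ values on the open set $U_\alpha$ of its non-fixed points. Otherwise it would have a constant value $c$ on a component of $U_\alpha$. The boundary points of that component, being fixed, would equal $c$; as the punctured plane is connected, $f_\alpha$ would be constant. We can therefore recursively choose $x_\alpha\in U_\alpha$ with
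$$x_\alpha\notin\{f_\beta x_\beta\mid\beta<\alpha\},\qquad f_\alpha x_\alpha\notin\mathbb Q^2\cup\{x_\beta\mid\beta<\alpha\}.$$
No $f_\alpha$ maps $X=\mathbb Q^2\cup\{x_\alpha\mid\alpha<\mathfrak c\}$ into itself. Nonexpansive self-maps of $X$ extend to the plane, so each is constant or the identity.

Consider a nonexpansive map $X^n\to X$. Its partial maps in a given variable are at finite uniform distance from one another, so they are all constant or all the identity. Hence the map is constant or a projection, and $X^{(X^n)}$ is the coproduct of $X$ and $n$ points. The class $\mathcal S$ of finite coproducts of finite powers of $X$ is thus closed under finite products and exponentials, and its members satisfy (E) by density. The maps isomorphic to finite coproducts of projections $X^n\times S\to X^n$, with $S\in\mathcal S$, then form a $\pi$-clan: over each summand of the base, composites and dependent products are again projections, with fibres of the form $\coprod_jX^{n_j}\times S_j$ and $\prod_jS_j^{(X^{n_j})}$. The last assertion holds because three mutually tangent discs have no common point.
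\endofproof

\section*{References}
{\small\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item N. Aronszajn and P. Panitchpakdi [1956], Extension of uniformly continuous transformations and hyperconvex metric spaces, {\em Pacific J. Math.} 6, 405--439.
\item D. Ayala and J. Francis [2020], Fibrations of $\infty$-categories, {\em Higher Structures} 4, 168--265.
\item H.-J. Bandelt and H. M. Mulder [1986], Pseudo-modular graphs, {\em Discrete Math.} 62, 245--260.
\item D. Burago, Yu. Burago and S. Ivanov [2001], {\em A course in metric geometry}, Amer. Math. Soc.
\item M. M. Clementino and D. Hofmann [2006], Exponentiation in $V$-categories, {\em Topology Appl.} 153, 3113--3128.
\item M. M. Clementino, D. Hofmann and I. Stubbe [2009], Exponentiable functors between quantaloid-enriched categories, {\em Appl. Categ. Structures} 17, 91--101.
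\item F. Conduch\'e [1972], Au sujet de l'existence d'adjoints \`a droite aux foncteurs ``image r\'eciproque'' dans la cat\'egorie des cat\'egories, {\em C. R. Acad. Sci. Paris} 275, A891--A894.
\item U. Dal Lago, F. Honsell, M. Lenisa and P. Pistone [2022], On quantitative algebraic higher-order theories, arXiv:2204.13654.
\item J. Giraud [1964], M\'ethode de la descente, {\em M\'em. Soc. Math. France} 2.
\item D. Hofmann and C. D. Reis [2013], Probabilistic metric spaces as enriched categories, {\em Fuzzy Sets and Systems} 210, 1--21.
\item J. R. Isbell [1964], Six theorems about injective metric spaces, {\em Comment. Math. Helv.} 39, 65--76.
\item J. R. Isbell [1969], Three remarks on injective envelopes of Banach spaces, {\em J. Math. Anal. Appl.} 27, 516--518.
\item A. Joyal [2017], Notes on clans and tribes, arXiv:1710.10238.
\item J. L. Kelley [1952], Banach spaces with the extension property, {\em Trans. Amer. Math. Soc.} 72, 323--326.
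\item F. Lamarche [2014], Modeling Martin-L\"of type theory in categories, {\em J. Appl. Logic} 12, 28--44.
\item B. Miesch and M. Pav\'on [2016], Ball intersection properties in metric spaces, arXiv:1610.03307.
\item S. Niefield [1982], Cartesianness: topological spaces, uniform spaces, and affine schemes, {\em J. Pure Appl. Algebra} 23, 147--167.
\item E. Riehl and D. Verity [2021], Cartesian exponentiation and monadicity, arXiv preprint.
\item M. B. Smyth [1983], The largest cartesian closed category of domains, {\em Theoret. Comput. Sci.} 27, 109--119.
\end{list}}

\end{document}
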